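\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathcal I}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\ab}{\mathrm{ab}}

\title{A short computation of the abelianizations\\
of higher spin Torelli subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yang computed the integral abelianization of the stabilizer of an
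$r$-spin structure in the Torelli group of genus $g\geqslant5$. The proof
rests on the Faes--Massuyeau--Sato description of the second lower
central quotient of the Torelli group. We give a short proof that does
not use this description. The lantern relation and the commutation of
disjointly supported maps show that the Chillingworth subgroup is central
modulo the commutator subgroup of the stabilizer. Classical theorems of
Johnson and Morita then give the answer, both for one boundary component
and for closed surfaces. The argument also settles genus four when $3$
does not divide $r$.
\end{abstract}

\noindent\textbf{Keywords:} Torelli group; $r$-spin structure;
Chillingworth subgroup; bounding-pair map.

\section{Introduction}\label{sec:introduction}

For $b\in\{0,1\}$, denote by $\Sigma_{g,b}$ the compact oriented surface
of genus $g$ with $b$ boundary components, by $\Mod_{g,b}$ its mapping
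class group, and by $\I_{g,b}$ its Torelli group. Fix $r\geqslant2$. A
class $\phi\in H^1(UT\Sigma_{g,b};\Z/r\Z)$ on the unit tangent bundle is
called an $r$-spin structure if it evaluates to $1$ on the oriented
fiber. The stabilizer of $\phi$ in $\I_{g,b}$ is the same for all $\phi$.
It is the \emph{$r$-spin Torelli group} $\Gamma_{g,b}(r)$. We omit the
subscript $b$ when it is $0$.

Johnson~\cite{Johnson85b} found the abelianization of
$\I_{g,b}=\Gamma_{g,b}(2)$. The rational abelianization of
$\Gamma_{g,b}(r)$ is given by a theorem of Putman~\cite[Theorem~B]{Putman}.
Kosuge~\cite[Theorem~A]{Kosuge} obtained, for $g\geqslant6$, the rational
abelianization of the Chillingworth subgroup $\Ch_{g,1}$, which is the
intersection of all the groups $\Gamma_{g,1}(r)$. The integral
abelianization of $\Gamma_{g,b}(r)$ was recently determined by
Yang~\cite{Yang}. To state the result, put
\[
 n:=\frac{r}{\gcd(r,2)},\qquad m:=\gcd(n^2,g-1).
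\]
The surface $\Sigma_{g,1}$ always carries $r$-spin structures, and
$\Sigma_g$ carries them if and only if $n\mid g-1$.

\begin{theorem}[{Yang \cite[Theorem~1.1]{Yang}}]\label{thm:main}
For all $g\geqslant5$ and $r\geqslant2$,
\begin{equation}\label{eq:bordered}
 H_1(\Gamma_{g,1}(r);\Z)\cong
 \Z^{\binom{2g}{3}}\oplus(\Z/2\Z)^{2g^2+g+1}\oplus\Z/n^2\Z.
\end{equation}
When $n\mid g-1$, also
\begin{equation}\label{eq:closed}
 H_1(\Gamma_g(r);\Z)\cong
 \Z^{\binom{2g}{3}-2g}\oplus(\Z/2\Z)^{2g^2+g}\oplus\Z/m\Z.
\end{equation}
\end{theorem}

The purpose of this paper is to give a simpler proof. Its main step is
the first inclusion in the next statement, where $G'$ stands for $[G,G]$.
Since $\I_{g,1}'\leqslant\Ch_{g,1}$, the statement contains
\cite[Theorem~1.3]{Yang}.

\begin{theorem}\label{thm:derived}
For all $g\geqslant5$ and $r\geqslant2$,
\[
 [\I_{g,1},\Ch_{g,1}]\leqslant\Gamma_{g,1}(r)',\qquad
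 \I_{g,1}'/\Gamma_{g,1}(r)'\cong\Z/n^2\Z.
\]
When $n\mid g-1$, also $[\I_g,\I_g']\leqslant\Gamma_g(r)'$ and
$\I_g'/\Gamma_g(r)'\cong\Z/m\Z$.
\end{theorem}

In genus four, the quotient $\I_{4,1}'/\Gamma_{4,1}(r)'$ is not cyclic
if $3\mid r$ \cite[Proposition~9.2]{Yang}. The other values of $r$ were
left open in \cite{Yang}, and our argument covers them.

\begin{theorem}\label{thm:four}
If $g=4$ and $3\nmid r$, the assertions of Theorems~\ref{thm:main}
and~\ref{thm:derived} about $\Gamma_{g,1}(r)$ remain true.
\end{theorem}

Here is how the two proofs differ. Abbreviate $\I=\I_{g,1}$,
$\Gamma=\Gamma_{g,1}(r)$, $\Ch=\Ch_{g,1}$ and $H=H_1(\Sigma_{g,1};\Z)$,
and let $K$ be the Johnson kernel. The difficulty is to bound
$\I'/\Gamma'$ from above. Yang first shows that
$[\I,K]\leqslant\Gamma'$, and then applies two theorems of Faes,
Massuyeau and Sato \cite[Theorems~A and~4.2]{FMS}: the equality
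$[\I,K]=[\I,\I']$, and the injectivity on $\I'/[\I,\I']$ of the pair
formed by the second Johnson and Casson--Morita homomorphisms. The image
of $\Gamma'$ is then found by a calculation with brackets in
$\Sym^2(\Lambda^2H)/\Lambda^4H$.

We work instead with the conjugation action of $H\cong\I/\Ch$ on
$\Gamma^{\ab}$. An element supported outside a subsurface of genus at
least two is fixed by the homology of that subsurface. Applied to
separating twists and to two products of bounding-pair maps, this
observation shows that $H$ fixes all of $\Ch$. Commutators in
$\I/\Gamma'$ are therefore given by an alternating form on $H$, which
turns out to be a multiple of the intersection form. Hence $\I'/\Gamma'$
is cyclic. The two theorems of \cite{FMS}, the second Johnson
homomorphism and the bracket calculation are not needed. Neither are
Putman's theorem and the finite generation of $\I$. The results of
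Johnson and Morita that we do quote underlie \cite{Yang} as well.

The new step is Section~\ref{sec:chillingworth}. The following
ingredients come from \cite{Yang} and are proved again here: the
treatment of separating twists, which shortens \cite[\S5]{Yang}; the
identity \eqref{eq:difference}; and the use of the Casson--Morita
homomorphism to split the torsion and to cap the boundary
\cite[\S\S7--8]{Yang}. Commuting Torelli elements are a familiar source
of relations; see Hain~\cite{Hain} and, for the action on the
abelianized Johnson kernel, Gaifullin~\cite{Gaifullin}.

The quoted results are stated in Section~\ref{sec:preliminaries}.
Sections~\ref{sec:twists} and~\ref{sec:chillingworth} show that $K$ and
then $\Ch$ are central modulo $\Gamma'$. The bordered case is completed
in Sections~\ref{sec:commutator} and~\ref{sec:splitting}, the closed case
in Section~\ref{sec:capping}, and genus four in Section~\ref{sec:four}.

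\section{Preliminaries}\label{sec:preliminaries}

We keep the abbreviations above, write $\Sigma=\Sigma_{g,1}$, and assume
$g\geqslant4$ throughout. Let $\omega$ be the intersection form on $H$,
let $V=\Lambda^3H$, and let $t$ be the Dehn twist about $\partial\Sigma$.

\subsection{Surfaces and the Johnson homomorphism}

By a \emph{subsurface} we always mean a compact connected subsurface $S$
of the interior of $\Sigma$ with exactly one boundary component. Its
homology is a symplectic summand $U_S$ of $H$. Put
$\Omega_S=\sum u_i\wedge v_i$, where $(u_i,v_i)$ is any symplectic basis
of $U_S$. The genus of the separating curve $\partial S$ is the genus
of $S$.

The \emph{handles} of a symplectic basis $a_1,b_1,\ldots,a_g,b_g$ of $H$
are the summands $U_i=\Z a_i\oplus\Z b_i$, and we put
$\Omega_i=a_i\wedge b_i$. Because $\Mod_{g,1}\to\Sp(H)$ is onto, for every
symplectic basis there are disjoint one-holed tori $P_1,\ldots,P_g$ such
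that $P_i$ contains simple closed curves representing $a_i$ and $b_i$.
Their complement is a disk with $g$ holes. We write $P_{ij}$ for a
genus-two subsurface obtained by joining $P_i$ to $P_j$ with a band in
this complement.

Let $S$ be a subsurface of positive genus, and let $c$ be an oriented
nonseparating curve disjoint from $S$. Join $c$ to $S$ by an arc. A
regular neighborhood of the union has two boundary curves $c_+,c_-$, and
we obtain a bounding-pair map
\[
 f_{S,c}:=T_{c_+}T_{c_-}^{-1}\in\I .
\]
It is supported \emph{outside} $S$, close to the union of $\partial S$,
$c$ and the arc.

\begin{theorem}[Johnson]\label{thm:johnson}
There is a surjective homomorphism $\tau:\I\to V$, with kernel $K$, that
has the following properties.
\begin{enumerate}[\upshape(i)]
\item With $c_+,c_-$ suitably ordered,
 $\tau(f_{S,c})=\Omega_S\wedge[c]$ \cite[Lemma~4B]{Johnson80}.
\item The group $K$ is generated by the separating twists
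 \cite{Johnson85a}, and those of genus $1$ and $2$ suffice
 \cite[Theorem~1]{Johnson79}.
\item The quotient $K/\I'$ is isomorphic to $(\Z/2\Z)^{2g^2+g+1}$, and
 the class of $t$ in it is nonzero \cite{Johnson85b}.
\end{enumerate}
\end{theorem}

We always order $c_+,c_-$ as in (i). The isomorphism in (iii) is given by
the Birman--Craggs--Johnson homomorphism. It maps $K$ onto the Boolean
polynomials of degree at most two in $2g$ variables, and sends $t$ to the
Arf polynomial.

Consider the contraction
\[
 C:V\to H,\qquad
 C(x\wedge y\wedge z)=\omega(x,y)z+\omega(y,z)x+\omega(z,x)y,
\]
and set $W=\ker C$ and $\alpha=C\tau$. The Chillingworth subgroup is
$\Ch=\ker\alpha=\tau^{-1}(W)$. If $S$ has genus $h$, then (i) gives
\begin{equation}\label{eq:alpha-bp}
 \alpha(f_{S,c})=h[c].
\end{equation}

\begin{lemma}\label{lem:supported}
If a subsurface $S$ has genus at least $2$, then every vector of $U_S$
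equals $\alpha(f)$ for some $f\in\I$ supported in $S$. In particular,
$\alpha$ is onto.
\end{lemma}
\begin{proof}
Represent a basis of $U_S$ by curves lying in disjoint one-holed tori
inside $S$. Given such a curve $c$, let $P$ be one of the tori that does
not contain it, and form $f_{P,c}$ with an arc in $S$. This map is
supported in $S$, and $\alpha(f_{P,c})=[c]$.
\end{proof}

Call a wedge product \emph{isotropic} if its factors are members of some
symplectic basis and lie in pairwise different handles of that basis.

\begin{lemma}\label{lem:isotropic}
The isotropic bivectors generate the kernel of $\omega:\Lambda^2H\to\Z$,
and the isotropic trivectors generate $W$.
\end{lemma}
\begin{proof}
Isotropic products lie in these kernels. Fix a symplectic basis. Up to
sign, the other monomials in this basis are $\Omega_i$ and
$\Omega_i\wedge x$, with $x$ a basis vector outside $U_i$. Their images
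are $1$ and $x$. So the two kernels are generated by isotropic monomials
and by the differences $\Omega_i-\Omega_j$, respectively
$(\Omega_i-\Omega_j)\wedge x$ with $x$ in a third handle. Now
\begin{equation}\label{eq:difference}
 \Omega_i-\Omega_j
 =(a_i+a_j)\wedge(b_i-b_j)+a_i\wedge b_j+b_i\wedge a_j .
\end{equation}
The three terms are isotropic, and so are their products with $x$. For
the first term, use the symplectic basis in which the pairs $(a_i,b_i)$
and $(a_j,b_j)$ are replaced by $(a_i+a_j,\,b_i)$ and $(b_i-b_j,\,a_j)$.
\end{proof}

\subsection{Spin Torelli groups}

The bundle $UT\Sigma$ is trivial, so an $r$-spin structure $\phi$ on
$\Sigma$ is the reduction of an integral class $\widetilde\phi$ with value
$1$ on the fiber. For $f\in\I$, the difference
$f^*\widetilde\phi-\widetilde\phi$ is pulled back from the Chillingworth
class of $f$ in $H^1(\Sigma;\Z)$. This class is dual to $\pm2\alpha(f)$
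by \cite[Theorem~2]{Johnson80}. Thus $f$ fixes $\phi$ exactly when
$2\alpha(f)\in rH$, that is,
\begin{equation}\label{eq:gamma}
 \Gamma=\alpha^{-1}(nH).
\end{equation}
In particular $\Gamma'\leqslant\I'\leqslant K\leqslant\Ch\leqslant\Gamma$,
and all these groups are normal in $\I$.

\subsection{The Casson--Morita homomorphism}

\begin{theorem}[Morita {\cite[\S5]{Morita89}, \cite{Morita91}}]
\label{thm:morita}
There is a homomorphism $\lambda:K\to\Z$ that takes the value $h(h-1)/2$
on every separating twist of genus $h$ and satisfies
\begin{equation}\label{eq:morita}
 \lambda([f_1,f_2])=\omega\bigl(\alpha(f_1),\alpha(f_2)\bigr)
 \qquad(f_1,f_2\in\I).
\end{equation}
\end{theorem}

Here $8\lambda$ is the restriction to $K$ of Morita's function $d$. On
$\I$, the failure of $d$ to be additive is the intersection number of
Chillingworth classes, and \eqref{eq:morita} results from comparing
$d(f_1f_2)$ with $d(f_2f_1)$. We use the sign convention of
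\cite[\S2.3]{Yang}; the opposite sign would serve equally well.

\section{Centrality of separating twists}\label{sec:twists}

The conjugation action of $\I$ on $\Gamma^{\ab}$ is trivial on
$\Ch\leqslant\Gamma$. It therefore descends through $\alpha$ to an action
of $H$. We say that $v\in H$ \emph{fixes} $y\in\Gamma$ if it fixes the
class of $y$ in $\Gamma^{\ab}$. This means that $[f,y]\in\Gamma'$ for one,
and hence for every, $f\in\I$ with $\alpha(f)=v$. The elements fixed by a
given $v$ form a subgroup, and so do the vectors fixing a given $y$.

\begin{lemma}\label{lem:outside}
If $y\in\Gamma$ is supported outside a subsurface $S$ of genus at least
$2$, then $U_S$ fixes $y$.
\end{lemma}
\begin{proof}
The maps provided by Lemma~\ref{lem:supported} commute with $y$.
\end{proof}

\begin{proposition}\label{prop:twists}
Every element of $K$ is fixed by $H$.
\end{proposition}
\begin{proof}
Let $S$ be a subsurface of genus $h$. Its complement contains a
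subsurface of genus $g-h$ with homology $U_S^\perp$, and $T_{\partial S}$
can be supported outside both. By Lemma~\ref{lem:outside},
\begin{equation}\label{eq:sides}
 U_S\text{ fixes }T_{\partial S}\text{ if }h\geqslant2,
 \qquad
 U_S^\perp\text{ fixes }T_{\partial S}\text{ if }h\leqslant g-2.
\end{equation}
As $g\geqslant4$, twists of genus two are fixed by $H$. By
Theorem~\ref{thm:johnson}(ii) and \eqref{eq:sides}, it remains to show
that a genus-one twist $T_1=T_{\partial P_1}$ is fixed by $U_1=U_{P_1}$.

Choose one-holed tori $P_2,P_3$ so that $P_1,P_2,P_3$ are disjoint, and a
genus-three subsurface containing all three in its interior. Removing the
tori from it leaves a four-holed sphere. The lantern relation
\cite[\S5.1]{FM} on this sphere gives, in $\Gamma^{\ab}$,
\[
 T_1=T_{12}+T_{13}+T_{23}-T_{123}-T_2-T_3 .
\]
Here $T_J$ is the twist about the boundary of a subsurface with homology
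$\bigoplus_{j\in J}U_{P_j}$. The first half of \eqref{eq:sides} shows that
$U_1$ fixes $T_{12},T_{13},T_{123}$, and the second half shows that it
fixes $T_{23},T_2,T_3$. Hence it fixes $T_1$.
\end{proof}

\section{Centrality of the Chillingworth subgroup}\label{sec:chillingworth}

By Proposition~\ref{prop:twists}, whether $v\in H$ fixes $y\in\Ch$ depends
only on $\tau(y)\in W$. We may therefore speak of $v$ fixing an element
of $W$.

\begin{lemma}\label{lem:key}
Let $g\geqslant5$. For every symplectic basis and all distinct indices
$i,j,l$, the element $(\Omega_i-\Omega_j)\wedge a_l$ of $W$ is fixed by
$U_l^\perp$.
\end{lemma}
\begin{proof}
Let $c\subset P_l$ represent $a_l$. We treat each handle $U_k$ with
$k\neq l$.

\emph{The case $k\notin\{i,j\}$.} Take a fifth index $s$, and choose the
arcs defining
\[
 y_1=f_{P_i,c}\,f_{P_j,c}^{-1}
\]
disjoint from $P_{ks}$. Then $y_1$ is supported outside $P_{ks}$, and
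$\tau(y_1)=(\Omega_i-\Omega_j)\wedge a_l$. By Lemma~\ref{lem:outside},
$U_k$ fixes this element.

\emph{The case $k\in\{i,j\}$.} By symmetry, let $k=i$. Take an index
$s\notin\{i,j,l\}$ and consider
\[
 y_2=f_{P_{is},c}\,f_{P_j,c}^{-2},\qquad
 \tau(y_2)=(\Omega_i+\Omega_s-2\Omega_j)\wedge a_l\in W,
\]
where the arc for the second factor is disjoint from $P_{is}$. Both
factors are supported outside $P_{is}$, so $U_i$ fixes $\tau(y_2)$. By the
first case, $U_i$ also fixes $(\Omega_s-\Omega_j)\wedge a_l$. The
difference of these two elements is $(\Omega_i-\Omega_j)\wedge a_l$.
\end{proof}

\begin{proposition}\label{prop:central}
For $g\geqslant5$, we have $[\I,\Ch]\leqslant\Gamma'$.
\end{proposition}
\begin{proof}
We must show that $H$ fixes $W$. By Lemma~\ref{lem:isotropic}, it is
enough to treat an isotropic trivector, which in a suitable symplectic
basis is $w=a_1\wedge a_2\wedge a_3$. Replacing $b_1,b_2$ by
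$b_1+a_2,\ b_2+a_1$ gives a second symplectic basis. It has the same third
and fourth pairs, and its first bivector is
$\widetilde\Omega_1=\Omega_1+a_1\wedge a_2$. Thus
\[
 w=(\widetilde\Omega_1-\Omega_4)\wedge a_3-(\Omega_1-\Omega_4)\wedge a_3 ,
\]
and Lemma~\ref{lem:key} shows that $U_3^\perp$ fixes $w$. Interchanging
the second and third pairs of the original basis only changes the sign of
$w$, so $U_2^\perp$ fixes $w$ too. Finally, $U_2^\perp+U_3^\perp=H$.
\end{proof}

\section{The commutator quotient}\label{sec:commutator}

Equations \eqref{eq:gamma} and \eqref{eq:morita} give
$\lambda(\Gamma')\subseteq n^2\Z$. Hence $\lambda$ induces a homomorphism
\[
 \overline\lambda:K/\Gamma'\longrightarrow\Z/n^2\Z .
\]

\begin{proposition}\label{prop:cyclic}
For $g\geqslant5$, the restriction of $\overline\lambda$ to $\I'/\Gamma'$
is an isomorphism onto $\Z/n^2\Z$.
\end{proposition}
\begin{proof}
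By Proposition~\ref{prop:central}, the group $\I/\Gamma'$ is a central
extension of $H$. Its commutator therefore defines a surjective
homomorphism
\[
 \kappa:\Lambda^2H\longrightarrow\I'/\Gamma',\qquad
 \kappa\bigl(\alpha(f_1)\wedge\alpha(f_2)\bigr)=[f_1,f_2]\,\Gamma' .
\]
An isotropic bivector equals $a_1\wedge a_2$ in a suitable symplectic
basis. Choose $P_{13}$ and $P_{24}$ disjoint. By
Lemma~\ref{lem:supported}, the vectors $a_1$ and $a_2$ are the values of
$\alpha$ on maps supported in $P_{13}$ and $P_{24}$, respectively. These
maps commute, so $\kappa(a_1\wedge a_2)=0$.

By Lemma~\ref{lem:isotropic}, $\kappa$ factors through $\omega$. Thus
$\I'/\Gamma'$ is generated by $z=\kappa(a_1\wedge b_1)$. The element
$n^2z=\kappa(na_1\wedge nb_1)$ is represented by a commutator of two
elements of $\Gamma$, and so is zero. Since $\overline\lambda(z)=1$ by
\eqref{eq:morita}, the proposition follows.
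\end{proof}

\section{Splitting the abelianization}\label{sec:splitting}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:derived} for
$\Sigma_{g,1}$]
Theorem~\ref{thm:derived} for $\Sigma_{g,1}$ consists of
Propositions~\ref{prop:central} and~\ref{prop:cyclic}. The group
$L=\tau(\Gamma)$ lies between $nV$ and $V$, so it is free abelian of rank
$\binom{2g}{3}$. Consequently the sequence
\begin{equation}\label{eq:sequence}
 0\longrightarrow K/\Gamma'\longrightarrow\Gamma^{\ab}
 \xrightarrow{\ \tau\ }L\longrightarrow0
\end{equation}
splits. By Proposition~\ref{prop:cyclic}, $\overline\lambda$ maps the
kernel of the projection $K/\Gamma'\to K/\I'$ isomorphically onto
$\Z/n^2\Z$. The projection and $\overline\lambda$ thus combine to an
isomorphism
\begin{equation}\label{eq:torsion}
 K/\Gamma'\xrightarrow{\ \cong\ }(K/\I')\oplus\Z/n^2\Z .
\end{equation}
Now \eqref{eq:bordered} follows from Theorem~\ref{thm:johnson}(iii).
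\end{proof}

\begin{remark}
The cyclic summand in \eqref{eq:torsion} is generated by any commutator
$[f_1,f_2]$ with $\omega(\alpha(f_1),\alpha(f_2))=\pm1$. By
\eqref{eq:alpha-bp}, one may take two genus-one bounding-pair maps whose
homology classes have intersection number $1$. This is
\cite[Corollary~1.4]{Yang}.
\end{remark}

\begin{remark}
The argument applies equally to $n=0$ in \eqref{eq:gamma}. In that case
$\Gamma=\Ch$, the lattice $L=W$ has rank $\binom{2g}{3}-2g$, and the
cyclic summand is infinite. For $g\geqslant5$ we obtain
\[
 H_1(\Ch_{g,1};\Z)\cong W\oplus\Z\oplus(\Z/2\Z)^{2g^2+g+1},
\]
an integral form of the bordered case of \cite[Theorem~A]{Kosuge}.
\end{remark}

\section{Capping the boundary}\label{sec:capping}

Let $g\geqslant5$ and $n\mid g-1$. Gluing a disk to $\partial\Sigma$ gives
a surjection $\I\to\I_g$ whose kernel is the disk-pushing group
$\pi_1(UT\Sigma_g)$. This kernel is generated by $t$ and by $2g$ elements
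$p_x$, one for each vector $x$ of a symplectic basis, and these can be
chosen so that
\begin{equation}\label{eq:push}
 \tau(p_x)=(\Omega_1+\cdots+\Omega_g)\wedge x ;
\end{equation}
see \cite{Johnson83} and \cite[\S2]{Putman}.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:derived} for
$\Sigma_g$]
The inclusion $UT\Sigma\subset UT\Sigma_g$ is onto on fundamental groups,
so an $r$-spin structure on $\Sigma_g$ is determined by its restriction to
$\Sigma$. Hence $\Gamma$ is the full preimage of $\Gamma_g(r)$ in $\I$,
and $\Gamma_g(r)^{\ab}$ is the quotient of $\Gamma^{\ab}$ by the classes
of $t$ and the $p_x$.

Each of the $2g$ vectors \eqref{eq:push} is a nonempty sum of basis
monomials with coefficients $\pm1$, and no monomial occurs in two of them.
So they form a basis of a direct summand of $V$, and therefore of $L$.
We can then choose a splitting of \eqref{eq:sequence} that sends each
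$\tau(p_x)$ to the class of $p_x$. It yields
\[
 \Gamma_g(r)^{\ab}\cong
 \Z^{\binom{2g}{3}-2g}\oplus(K/\Gamma')/\langle t\rangle .
\]
Under \eqref{eq:torsion}, the generator $z$ of $\I'/\Gamma'$ becomes
$(0,1)$. By Theorems~\ref{thm:johnson}(iii) and~\ref{thm:morita}, the
class of $t$ becomes $(e,\,g(g-1)/2)$ with $e\neq0$. Write
$K/\I'=E\oplus\langle e\rangle$, where $E\cong(\Z/2\Z)^{2g^2+g}$. Then
\[
 (K/\Gamma')/\langle t\rangle\cong E\oplus
 \Bigl\langle e,z\Bigm| 2e=0,\ n^2z=0,\ e=-\tfrac{g(g-1)}2\,z\Bigr\rangle .
\]
Eliminating $e$, we see that the last summand is generated by $z$ and has
order $\gcd(n^2,g(g-1))$. This order is $m$, because $n\mid g-1$ makes $g$
prime to $n$. We have proved \eqref{eq:closed}.

The subgroup $\I_g'/\Gamma_g(r)'$ of $\Gamma_g(r)^{\ab}$ is the image of
$\I'/\Gamma'=\langle z\rangle$, so it is cyclic of order $m$. The
inclusion $[\I_g,\I_g']\leqslant\Gamma_g(r)'$ is the image of
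$[\I,\I']\leqslant[\I,\Ch]\leqslant\Gamma'$.
\end{proof}

\section{Genus four}\label{sec:four}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Sections~\ref{sec:preliminaries}--\ref{sec:splitting} use a fifth handle
only once, in the first case of Lemma~\ref{lem:key}. It suffices to prove
that case when $\{i,j,k,l\}=\{1,2,3,4\}$ and $3\nmid n$.

Join $P_i,P_j,P_l$ by bands to form a genus-three subsurface $Q$ disjoint
from $P_k$, and choose $y_1=f_{P_i,c}\,f_{P_j,c}^{-1}$ supported in $Q$.
If a curve $c'\subset P_k$ represents $a_k$ or $b_k$, then $f_{Q,c'}$ is
supported outside $Q$ and so commutes with $y_1$. By \eqref{eq:alpha-bp},
$\alpha(f_{Q,c'})=3[c']$. Hence $3U_k$ fixes $y_1$. So does $nU_k$, since
$nH=\alpha(\Gamma)$ acts trivially on $\Gamma^{\ab}$. As $3$ and $n$ are
coprime, $U_k$ fixes $y_1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{FMS}
Q.~Faes, G.~Massuyeau and M.~Sato,
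\emph{On the degree-two part of the associated graded of the lower central
series of the Torelli group}, arXiv:2407.07981.

\bibitem{FM}
B.~Farb and D.~Margalit,
\emph{A primer on mapping class groups},
Princeton University Press, 2012.

\bibitem{Gaifullin}
A.~A.~Gaifullin,
\emph{Finite generation of abelianizations of the genus $3$ Johnson kernel
and the commutator subgroup of the Torelli group for $\mathrm{Out}(F_3)$},
arXiv:2507.20710.

\bibitem{Hain}
R.~Hain,
\emph{Infinitesimal presentations of the Torelli groups},
J. Amer. Math. Soc. \textbf{10} (1997), 597--651.

\bibitem{Johnson79}
D.~Johnson,
\emph{Homeomorphisms of a surface which act trivially on homology},
Proc. Amer. Math. Soc. \textbf{75} (1979), 119--125.

\bibitem{Johnson80}
D.~Johnson,
\emph{An abelian quotient of the mapping class group $\mathcal I_g$},
Math. Ann. \textbf{249} (1980), 225--242.

\bibitem{Johnson83}
D.~Johnson,
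\emph{The structure of the Torelli group I: A finite set of generators for
$\mathcal I$}, Ann. of Math. (2) \textbf{118} (1983), 423--442.

\bibitem{Johnson85a}
D.~Johnson,
\emph{The structure of the Torelli group II: A characterization of the
group generated by twists on bounding curves},
Topology \textbf{24} (1985), 113--126.

\bibitem{Johnson85b}
D.~Johnson,
\emph{The structure of the Torelli group III: The abelianization of
$\mathcal I$}, Topology \textbf{24} (1985), 127--144.

\bibitem{Kosuge}
R.~Kosuge,
\emph{The rational abelianization of the Chillingworth subgroup of the
mapping class group of a surface}, arXiv:2305.11767.

\bibitem{Morita89}
S.~Morita,
\emph{Casson's invariant for homology $3$-spheres and characteristic
classes of surface bundles I}, Topology \textbf{28} (1989), 305--323.

\bibitem{Morita91}
S.~Morita,
\emph{On the structure of the Torelli group and the Casson invariant},
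Topology \textbf{30} (1991), 603--621.

\bibitem{Putman}
A.~Putman,
\emph{The Johnson homomorphism and its kernel},
J. Reine Angew. Math. \textbf{735} (2018), 109--141.

\bibitem{Yang}
Q.~Yang,
\emph{Integral abelianizations of higher spin Torelli subgroups},
arXiv:2611.28737.

\end{thebibliography}

\end{document}
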